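\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cA}{\mathcal A}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\uin}{u^{\mathrm{in}}}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title[Point limit of a moving scatterer]{Sharp regularity of the trajectory in the point limit of a moving resonant scatterer}
\author{Claude}
\date{Autonomous unpublished manuscript}

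\begin{document}

\begin{abstract}
We study the three-dimensional wave equation with a resonant short-range potential that shrinks to a subsonic trajectory. Li, Hu and Liu proved convergence to a moving point scatterer for $C^4$ trajectories. We show that it is enough for the velocity to have zero quadratic variation. This condition is also necessary when the velocity has one-sided limits or is small. In particular, the limit holds for $H^{3/2}$ trajectories and fails for some $C^{1,1/2}$ trajectories. At the critical regularity we obtain a different limit, with an explicit damping term that is independent of the shape of the potential. Finally, we construct a corrected coupling that yields the original model for every subsonic Lipschitz trajectory, without symmetry of the potential.
\end{abstract}

\maketitle

\section{Introduction}

Small moving targets in acoustic imaging are often represented by points. The measured field is then an explicit function of a trajectory and a scalar strength, and both can be sought from a few receivers; see \cite{AET,QXZ} for moving sources and \cite{LHL} for moving scatterers. For a scatterer, the strength obeys a response law that has to be derived from a model of finite size. Since the trajectory is unknown in applications, one needs to know for which motions this law is valid.

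Albeverio and H{\o}egh-Krohn \cite{AH} obtained fixed point interactions as limits of scaled potentials with a zero-energy resonance; see also \cite{AGHH}. Noja and Posilicano \cite{NP} analyzed the corresponding wave equation, and Mantile and Posilicano \cite{MP} gave a time-domain point approximation for a small inclusion at rest. For the Schr\"odinger equation, moving point interactions were constructed by Dell'Antonio, Figari and Teta \cite{DFT} and by Posilicano \cite{P}.

The closest work is that of Li, Hu and Liu \cite{LHL}. They concentrate an even potential along a trajectory $y(t)$ and tune it to resonance at the instantaneous velocity $v=y'$. For $y\in C^4$ and a continuous scattering parameter $\alpha\ge0$, they prove in \cite[Theorem~3.5]{LHL} that the limit is a point scatterer. With unit wave speed, its strength $q$ satisfies
\begin{equation}\label{law}
(\gamma q)'+\frac{4\pi\alpha}{\gamma^2}\,\gamma q=\frac{4\pi}{\gamma}\,\uin(y(t),t),\qquad \gamma=(1-|v|^2)^{-1/2}.
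\end{equation}
We know of no other derivation of this law from moving potentials. Their proof uses a Taylor expansion along the trajectory, although \eqref{law} makes sense for every subsonic Lipschitz motion.

In this paper we determine the regularity that the limit requires. Theorem~\ref{main} shows that it holds, for every bounded real $\alpha$, as soon as
\begin{equation}\label{QV}
\lim_{h\downarrow0}\frac1h\int_I|v(t+h)-v(t)|^2\,dt=0\quad\text{for every compact interval }I\subset(0,T),
\end{equation}
and it gives rates of convergence. Condition \eqref{QV} is also necessary if $v$ has one-sided limits everywhere, for instance if $y\in C^1$, or if the speed is small. For uniform convergence of the field inside the scatterer we obtain a necessary and sufficient condition among all subsonic Lipschitz trajectories.

Two further results go beyond \eqref{QV}. Theorem~\ref{critical} identifies the limit when $v$ has a nonzero quadratic variation. At a corner with relative rapidity $\chi$, the quantity $\gamma q$ is multiplied by $\chi/\sinh\chi$, whereas \eqref{law} would keep it continuous. Theorem~\ref{all} shows that a correction of the coupling, tending to zero in $L^1$, restores \eqref{law} for every subsonic Lipschitz trajectory, even if the potential is not even.

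We take the model, the resonant tuning and the use of positivity from \cite{LHL}. The Taylor expansion is replaced by a Harnack inequality and a conserved flux. The passage from a Harnack inequality to exponential loss of memory follows an idea familiar for parabolic equations; see H\'uska, Pol\'a\v cik and Safonov \cite{HPS}. The quadratic variation in \eqref{QV} is of the type introduced by Russo and Vallois \cite{RV}, and its role resembles that of the cubic increments in the theory of energy conservation for the Euler equations \cite{CET}. The function $\chi/\sinh\chi$ is also known, in Euclidean form, from cusps of line sources in free field theory \cite{CHK}.

Section~\ref{s2} states the model. Section~\ref{s3} reduces the limit to the behavior of one scalar function. Section~\ref{s4} treats the coupling of \cite{LHL}, and Section~\ref{s5} constructs the corrected coupling. Section~\ref{s6} describes what remains open.

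\section{Problem formulation}\label{s2}

We rescale time so that the wave speed is one, and make the following assumptions.
\begin{enumerate}
\item (Subsonic condition) The trajectory $y:[0,T]\to\R^3$ is Lipschitz, and $v=y'$ satisfies $\sup|v|<c_0<1$.
\item (Profile) The function $m\ge0$ is smooth, not identically zero, and supported in the interior of a closed ball $K$ centered at $0$.
\item (Scattering parameter) The function $\alpha\in L^\infty(0,T)$ is real.
\end{enumerate}
An \emph{emitter} consists of a strength $\varphi\in C^1([0,T])$ and a strictly subsonic $C^2$ trajectory $z$ whose image is disjoint from that of $y$.

\subsection{Incident field}
Let $E=\delta(t-|x|)/(4\pi|x|)$ and $\uin=E*(\varphi(t)\delta_{z(t)})$. This field vanishes for $t<|x-z(0)|$, and otherwise
\[
\uin(x,t)=\frac{\varphi(\tau)}{4\pi\bigl(|x-z(\tau)|-z'(\tau)\cdot(x-z(\tau))\bigr)},\qquad \tau=t-|x-z(\tau)|.
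\]
Put $F(t)=\uin(y(t),t)$ and $F_\e(\xi,t)=\uin(y(t)+\e\xi,t)$ for $\xi\in K$. Near the scatterer, $\uin$ is Lipschitz behind its front, and $t-|y(t)-z(0)|$ increases at a rate of at least $1-c_0$. Hence, for small $\e$, the $F_\e$ are uniformly bounded, vanish on a common interval $[0,t_*]$ with $t_*>0$, and satisfy
\begin{equation}\label{Feps}
\int_0^T\sup_{\xi\in K}|F_\e(\xi,t)-F(t)|\,dt\le C\e .
\end{equation}

\subsection{Short-range model and point limit}
For a constant velocity $|a|<1$, let
\[
\gamma_a=(1-|a|^2)^{-1/2},\qquad g_a(r)=\frac1{4\pi\sqrt{\gamma_a^{-2}|r|^2+(a\cdot r)^2}}.
\]
The function $g_a$ is the fundamental solution of $-\Delta+(a\cdot\nabla)^2$. The operator $w\mapsto g_a*(mw)$ on $L^2(m\,d\xi)$ is compact and self-adjoint and has a positive kernel. Its largest eigenvalue $1/\lambda_0(a)$ is therefore simple, with a positive eigenfunction $\psi_a$, which is even if $m$ is even (cf.\ \cite[Lemma~3.1]{LHL}). We extend and normalize it by
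\[
\psi_a=\lambda_0(a)\,g_a*(m\psi_a)\ \text{ on }\R^3,\qquad \lambda_0(a)\int m\psi_a=1,
\]
and set
\[
J_a=\int m\psi_a^2,\qquad \phi_a=\psi_a/\gamma_a,\qquad \sigma_a=\lambda_0(a)m\phi_a .
\]
By perturbation theory for simple eigenvalues and elliptic regularity, these objects are smooth in $(a,\xi)$. Moreover $\partial_a^i\partial_\xi^j\psi_a=O(|\xi|^{-1-|j|})$ at infinity. We write $\gamma(t)=\gamma_{v(t)}$.

The short-range model is
\begin{equation}\label{model}
(\partial_t^2-\Delta)u_\e-\frac{\lambda_\e(t)}{\e^2}\,m\Bigl(\frac{x-y(t)}\e\Bigr)u_\e=\varphi(t)\delta_{z(t)},\qquad
\lambda_\e=\lambda_\e^0-\e\frac{\alpha}{J_v},
\end{equation}
with zero initial data. We assume that $\lambda_\e^0$ lies between two positive constants and tends to $\lambda_0(v)$ in $L^1(0,T)$. The choice in \cite{LHL} is the \emph{resonant coupling} $\lambda^0_\e=\lambda_0(v)$. The inner field and its charge are
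\[
P_\e(\xi,t)=\e u_\e(y(t)+\e\xi,t),\qquad q_\e(t)=\lambda_\e(t)\int mP_\e(\cdot,t).
\]
For a locally bounded function $G$ on $(0,T)$, define
\begin{equation}\label{qG}
q^G(t)=\frac{4\pi}{\gamma(t)}\int_0^te^{G(t)-G(s)-A(t)+A(s)}\frac{F(s)}{\gamma(s)}\,ds,\qquad A(t)=4\pi\int_0^t\frac{\alpha}{\gamma^2}.
\end{equation}
Then $q=q^0$ solves \eqref{law} with $q(0)=0$. We say that \emph{the point limit holds} if, for every emitter,
\[
u_\e\longrightarrow \uin+E*(q(t)\delta_{y(t)})\quad\text{in }\mathcal D'(\R^3\times(0,T))\text{ as }\e\to0 .
\]

\noindent\textbf{Problem.} Determine the trajectories and couplings for which the point limit holds.

\section{Reduction to a scalar amplitude}\label{s3}

We first measure time in units of $\e$. A \emph{datum} is a pair of Borel functions $(v,\lambda)$ on $\R$, with $|v|\le c_0$ and $\Lambda^{-1}\le\lambda\le\Lambda$, which equals a constant pair $(a_\pm,\lambda_0(a_\pm))$ near $\pm\infty$. Here $\Lambda$ is a fixed large number. Constants in estimates for data depend only on $m,K,c_0,\Lambda$, and $\asymp$ denotes comparability with such constants.

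Let $Y'=v$, $L=1+\operatorname{diam}K/(1-c_0)$ and $K_t=K\times[t-L,t]$. Let $S_\tau f(x)=\frac\tau{4\pi}\int_{\mathbb S^2}f(x+\tau n)\,dn$ be the Kirchhoff operator. For $\rho$ supported in $K\times\R$ and $\xi\in K$, the retarded and advanced potentials are
\begin{align*}
\cE\rho(\xi,t)&=\int_0^L\bigl(S_\tau\rho(\cdot,t-\tau)\bigr)\bigl(\xi+Y(t)-Y(t-\tau)\bigr)\,d\tau,\\
\cE^*\rho(\xi,t)&=\int_0^L\bigl(S_\tau\rho(\cdot,t+\tau)\bigr)\bigl(\xi+Y(t)-Y(t+\tau)\bigr)\,d\tau .
\end{align*}
Delays larger than $L$ do not contribute. Put $\cT u=\cE(\lambda mu)$. For two data and $j=0,1$, these formulas give
\begin{equation}\label{volt}
\begin{aligned}
\|\cT u(t)\|_{C^j(K)}&\le C\int_{t-L}^t\|u(s)\|_{C^j(K)}\,ds,\\
\|(\cT-\widetilde\cT)u(t)\|_{C^j(K)}&\le C\sup_{[t-L,t]}\|u\|_{C^{j+1}(K)}\int_{t-L}^t\bigl(|v-\tilde v|+|\lambda-\tilde\lambda|\bigr).
\end{aligned}
\end{equation}
Thus $u=\cT u+f$ is a Volterra equation, and its solution operator preserves positivity. For continuous $\theta(\xi)\ge0$ supported in $K$ we also have
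\begin{equation}\label{LW}
\cE\theta,\ \cE^*\theta\ge\frac1{8\pi L}\int\theta\quad\text{on }K\times\R .
\end{equation}
For smooth $Y$ this follows from the formula for a moving point source, since the retarded distance is at most $L$ and the Jacobian is at most $2$. Uniform approximation of $Y$ gives the general case.

\begin{lemma}\label{harnack}
Let $u\ge0$ be locally bounded on $K\times[s-L,\infty)$, with $u=\cT u$ for $t>s$. Then $\sup u\le C\inf u$ on $K\times[s+4L,s+6L]$.
\end{lemma}

\begin{proof}
The function $f=1_{t>s}\cT(1_{t\le s}u)$ is nonnegative and vanishes for $t>s+L$, and $u=\sum_{j\ge0}\cT^jf$ for $t>s$. Identify $(\xi,t)$ with the space-time point $X=(Y(t)+\xi,t)$ and put $V=\lambda m$. For $t\ge s+4L$ the terms $j=0,1$ vanish, so
\[
u(X)=\int\cK(X,X')V(X')f(X')\,dX',\qquad \cK=\sum_{j\ge1}\cK_j,\quad \cK_j=E(VE)^j,
\]
where products denote composition of kernels. It suffices to show that $\cK\asymp1$ when $\xi,\xi'\in K$ and $3L\le t-t'\le6L$.

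Since $E*E=(8\pi)^{-1}1_{t>|x|}$, we have $\cK_1\le\|V\|_\infty/8\pi$. Iteration gives $\cK_j\le C^j(t-t')^{2j-2}/(2j-2)!$, which proves the upper bound.

Choose a ball $B(\xi_0,r)$, $r\le1$, on which $m$ is bounded away from zero. Let $\delta=r/10$ and $B'=B(\xi_0,(1-c_0)\delta/4)$. If $\xi,\xi'\in B'$ and $\delta\le t-t'\le4\delta$, then $X-X'$ is timelike, and the double cone between $X'$ and $X$ lies in the tube over $B(\xi_0,r)$. Hence $\cK_1(X,X')\ge c$.

If $L\le t-t'\le6L$, choose an integer $n$ with $(t-t')/n\in[2\delta,3\delta]$. In $\cK_{2n-1}=\cK_1(V\cK_1)^{n-1}$, restrict the intermediate points to $B'$ and their times to within $\delta/2$ of the equally spaced times. This gives $\cK\ge c$ for $\xi,\xi'\in B'$. Finally, $\cK\ge EV\cK VE$ and \eqref{LW} give the required bound on $K$, because each outer factor has delay at most $L$.
\end{proof}

For constant velocity $a$, the operator $\cE$ acts on time-independent densities as convolution with $g_a$. So every datum has a solution $\Psi=\cT\Psi$ on $K\times\R$ that equals a positive multiple of $\psi_{a_-}$ near $-\infty$. By Lemma~\ref{harnack} it is positive, and
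\begin{equation}\label{growth}
\Psi(\xi,t)\le Ce^{C|t-s|}\Psi(\eta,s),\qquad \|\Psi(\cdot,t)\|_{C^1(K)}\le C\Psi(0,t).
\end{equation}
The second bound follows from $\Psi=\cT^3\Psi$, since $S_\tau$ maps $H^j$ to $H^{j+1}$ and $H^3\subset C^1$.

If $u=\cT u$ for $t>s$, then upper and lower bounds for $h=u/\Psi$ on $K_s$ persist at later times. Apply Lemma~\ref{harnack} to $(h-\inf_{K_s}h)\Psi$ and $(\sup_{K_s}h-h)\Psi$ and add the resulting inequalities. We obtain a constant $\vartheta<1$ such that
\begin{equation}\label{contr}
\osc_{K_{s+5L}}h\le\vartheta\osc_{K_s}h .
\end{equation}

\begin{lemma}\label{compare}
There is $\kappa>0$ such that, for any two data,
\[
\osc_{K_t}\log(\widetilde\Psi/\Psi)\le C\int_{-\infty}^te^{-\kappa(t-s)}\bigl(|v-\tilde v|+|\lambda-\tilde\lambda|\bigr)(s)\,ds .
\]
\end{lemma}

\begin{proof}
Let $h=\widetilde\Psi/\Psi$ and $\omega(s)=\sup_{K_s}h/\inf_{K_s}h-1$. By \eqref{growth}, $\omega\le C$. Let $d(s)$ be the integral of $|v-\tilde v|+|\lambda-\tilde\lambda|$ over $[s-L,s+5L]$. Let $u$ equal $\widetilde\Psi$ up to time $s$ and solve $u=\cT u$ afterwards. By \eqref{volt}, \eqref{growth} and Gronwall's inequality, $|u/\widetilde\Psi-1|\le Cd(s)$ up to time $s+5L$. For small $d(s)$, \eqref{contr} now gives
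\[
\omega(s+5L)\le\vartheta\,\omega(s)+Cd(s).
\]
For other values of $d(s)$ this follows from $\omega\le C$. Iterating backwards in time proves the lemma.
\end{proof}

Time reversal gives a positive solution $\Psi^*=\cE^*(\lambda m\Psi^*)$, proportional to $\psi_{a_+}$ near $+\infty$, with the corresponding properties. Define
\begin{gather*}
Q(t)=\lambda(t)\int m\Psi(\cdot,t),\qquad Q^*(t)=\lambda(t)\int m\Psi^*(\cdot,t),\qquad
\|h\|_\kappa^2=\int_\R e^{-\kappa|\tau|}|h(\tau)|^2d\tau,\\
D(t)=\|v(t+\cdot)-v(t)\|_\kappa,\qquad
\widehat D(t)=D(t)+|\lambda-\lambda_0(v)|(t)+\|(\lambda-\lambda_0(v))(t+\cdot)\|_\kappa .
\end{gather*}
Both $D$ and $\widehat D$ are bounded. Comparison with the constant velocity $v(t)$ gives
\begin{equation}\label{frozen}
\Psi=Q(t)\psi_{v(t)}e^{O(\widehat D(t))}\ \text{ on }K_t,\qquad
\Psi^*=Q^*(t)\psi_{v(t)}e^{O(\widehat D(t))}\ \text{ on }K_{t+L}.
\end{equation}

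Let $\langle\cdot,\cdot\rangle$ denote the spatial integral of a product. The \emph{flux} of two densities through time $t$ is
\[
W_t(\rho^*,\rho)=\iint_{s<t<t'}\bigl\langle\rho^*(t'),(S_{t'-s}\rho(s))(\cdot+Y(t')-Y(s))\bigr\rangle\,ds\,dt' .
\]
Only $t'-s\le L$ contributes, and differentiation gives
\begin{equation}\label{flux}
\frac d{dt}W_t(\rho^*,\rho)=\langle\cE^*\rho^*(t),\rho(t)\rangle-\langle\rho^*(t),\cE\rho(t)\rangle .
\end{equation}
In particular $W_t(\lambda m\Psi^*,\lambda m\Psi)$ is constant. The \emph{relative rapidity} $\chi(a,a')\ge0$ is defined by $\cosh\chi=\gamma_a\gamma_{a'}(1-a\cdot a')$. We read $\chi/\sinh\chi$ as $1$ when $\chi=0$.

\begin{lemma}\label{corner}
\begin{enumerate}
\item Let $v=a_-$ for $t<0$ and $v=a_+$ for $t>0$. If $m$ is even or $a_+=a_-$, then $4\pi W_0(\sigma_{a_+},\sigma_{a_-})=\chi/\sinh\chi$ with $\chi=\chi(a_+,a_-)$.
\item For any datum, if $W_t(\lambda m\Psi^*,\lambda m\Psi)=1$, then $QQ^*=4\pi\gamma^{-2}e^{O(\widehat D)}$.
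\end{enumerate}
\end{lemma}

\begin{proof}
In either case of (1), $\theta(r)=\langle\sigma_{a_+},\sigma_{a_-}(\cdot+r)\rangle$ is even, with integral $1/(\gamma_{a_+}\gamma_{a_-})$. Put $a_x=xa_++(1-x)a_-$. The substitution $t'=x\tau$, $s=-(1-x)\tau$ gives
\[
W_0=\int_0^1\!\!\int_0^\infty\tau\,(S_\tau\theta)(\tau a_x)\,d\tau\,dx .
\]
The positive root of $\tau=|r-\tau a|$ is $\tau_a(r)=\gamma_a^2\bigl((4\pi g_a(r))^{-1}-a\cdot r\bigr)$. Since $\theta$ and $g_a$ are even,
\[
\int_0^\infty\tau\,(S_\tau\theta)(\tau a)\,d\tau=\int\tau_a\,g_a\,\theta=\frac{\gamma_a^2}{4\pi}\int\theta .
\]
With $u=x\gamma_{a_-}/((1-x)\gamma_{a_+})$ we conclude that
\[
4\pi W_0=\frac1{\gamma_{a_+}\gamma_{a_-}}\int_0^1\frac{dx}{1-|a_x|^2}=\int_0^\infty\frac{du}{1+2u\cosh\chi+u^2}=\frac\chi{\sinh\chi}.
\]

For (2), small delays show that $W_t(m,m)\ge c$, so $QQ^*\asymp1$ by \eqref{frozen}. Insert \eqref{frozen} in the flux, and then replace the datum by $(v(t),\lambda_0(v(t)))$. Part (1) gives $1=QQ^*(\gamma^2/4\pi+O(\widehat D))$.
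\end{proof}

We return to \eqref{model}. Outside $[0,T]$, extend $v$ and $\alpha$ by zero and $\lambda^0_\e$ by $\lambda_0(0)$. Objects attached to the datum $(v(\e\,\cdot),\lambda_\e^0(\e\,\cdot))$ and evaluated at time $t/\e$ are denoted by $\Psi_\e$, $Q_\e$, $D_\e$, and so on. A superscript $\alpha$ indicates that $\lambda_\e$ replaces $\lambda^0_\e$. Advanced solutions are normalized so that the conserved flux is one. Continuity of translations gives $\widehat D_\e\to0$ in $L^2(\R)$. In the time variable $t/\e$, Kirchhoff's formula turns \eqref{model} into
\begin{equation}\label{inner}
P_\e=\cT^\alpha P_\e+\e F_\e .
\end{equation}

\begin{theorem}\label{reduction}
\begin{enumerate}
\item Suppose that $\Psi_\e$ is normalized so that $\log Q_\e$ is bounded on compact subsets of $(0,T)$, uniformly in $\e$. Fix an emitter and $T'<T$, and let $I=[t_*/2,T']$. Then, on $[0,T']$,
\begin{equation}\label{red}
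q_\e=q^{\log(\gamma Q_\e)}+O\bigl(\e+\|\widehat D_\e\|_{L^1(I)}\bigr),\qquad P_\e=q_\e\psi_v+O(\e+\widehat D_\e).
\end{equation}
If also $\log(\gamma Q_\e)\to G$ in $L^1_{\rm loc}(0,T)$, then $u_\e\to\uin+E*(q^G\delta_y)$ in $\mathcal D'$.
\item If the point limit holds, then for each compact interval $I\subset(0,T)$ one can normalize $\Psi_\e$ so that $\log(\gamma Q_\e)\to0$ in $L^2(I)$.
\end{enumerate}
\end{theorem}

\begin{proof}
\step{Step 1. The effect of $\alpha$.}
Let $w=W_{t/\e}(\lambda^0_\e m\Psi_\e^*,\lambda_\e m\Psi^\alpha_\e)$. This is a weighted mean of $\lambda_\e\Psi_\e^\alpha/(\lambda_\e^0\Psi_\e)$ over $K_{t/\e}$, so Lemma~\ref{compare} gives $\Psi^\alpha_\e=w\Psi_\e e^{O(\e)}$. By \eqref{flux}, \eqref{frozen} and Lemma~\ref{corner},
\[
\frac{dw}{dt}=-\frac\alpha{J_v}\int m\Psi_\e^*\Psi_\e^\alpha=-w\bigl(4\pi\alpha\gamma^{-2}+O(\e+\widehat D_\e)\bigr).
\]
Hence on each interval $I\subset[0,T]$, up to an additive constant,
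\begin{equation}\label{alpha}
\log Q^\alpha_\e=\log Q_\e-A+O\bigl(\e+\|\widehat D_\e\|_{L^1(I)}\bigr).
\end{equation}

\step{Step 2. The forced equation.}
By \eqref{flux} and \eqref{inner},
\begin{equation}\label{wF}
w_\e(t):=W_{t/\e}(\lambda_\e m\Psi_\e^{\alpha*},\lambda_\e mP_\e)=\int_0^t\langle\lambda_\e m\Psi_\e^{\alpha*},F_\e\rangle\,ds .
\end{equation}
This is a weighted mean of $h=P_\e/\Psi^\alpha_\e$ over $K_{t/\e}$. In case (1) we may assume that $\log\Psi_\e^\alpha$ is uniformly bounded on $K\times I$. During a step of length $5L$, the forcing changes $h$ by $O(\e)$. Since $h=0$ initially, \eqref{contr} shows that its oscillation on each window is $O(\e)$. Using \eqref{Feps}, we get
\[
P_\e=\Psi_\e^\alpha\Bigl(\int_0^tQ_\e^{\alpha*}F\,ds+O(\e)\Bigr).
\]
Lemma~\ref{corner}, \eqref{frozen} and \eqref{alpha} now give \eqref{red}.

The source of $u_\e-\uin$ is $\e^{-3}\lambda_\e(mP_\e)((x-y(t))/\e,t)$. As $P_\e$ is bounded, it differs from $q_\e\delta_y$ by $O(\e)$ on smooth test functions supported in $t\le T'$. The last assertion of (1) follows by convolution with $E$.

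\step{Step 3. Weak convergence in case (2).}
Applying the wave operator to the point limit gives $q_\e\to q$ in $\mathcal D'(0,T)$. Choose a fixed emitter position $z$, off the curve $y$, so close to $y(0)$ that the arrival time $T_0=|y(T_0)-z|$ precedes $I$. Choose an open interval $I'$ with $I\subset I'\Subset(T_0,T)$. We use smooth $\varphi\ge0$ for which
\[
F(t)=\frac{\varphi(t-|y(t)-z|)}{4\pi|y(t)-z|}
\]
has compact support in $(T_0,T)$. Such functions approximate every nonnegative element of $C_c(T_0,T)$, and $F_\e\to F$ uniformly, with supports in any given neighborhood of $\supp F$.

Let $\zeta$ be a test function supported to the right of $\supp F$. After the forcing has ended, $P_\e$ is a nonnegative solution of the homogeneous equation. Lemma~\ref{harnack} and \eqref{contr} therefore give $h=(1+o(1))w_\e(T)$ uniformly on $\supp\zeta$. Thus
\begin{equation}\label{product}
w_\e(T)\int\zeta Q_\e^\alpha\longrightarrow\int F\bar Q^*\int\zeta\bar Q,\qquad \bar Q=e^{-A}/\gamma,\quad\bar Q^*=4\pi e^A/\gamma .
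\end{equation}
Normalize $\Psi^\alpha_\e$ by $\int\zeta_0Q_\e^\alpha=\int\zeta_0\bar Q$, where $\zeta_0\ge0$ is nonzero and supported to the right of $I'$. Then $w_\e(T)\to\int F\bar Q^*$ for all $F$ as above that are supported to the left of $\supp\zeta_0$. By \eqref{wF} and positivity, $Q^{\alpha*}_\e$ is bounded in $L^1_{\rm loc}(I')$ and converges vaguely to $\bar Q^*$ on $I'$. Using \eqref{product} with one $F$ supported to the left of $I'$, we also obtain $Q^\alpha_\e\to\bar Q$ vaguely on $I'$.

\step{Step 4. Strong convergence.}
Let $\theta=\sqrt{4\pi}\,e^A$, which is continuous, and put $r_\e=\theta Q_\e^\alpha$ and $r_\e^*=Q_\e^{\alpha*}/\theta$. Both converge vaguely to $\sqrt{4\pi}/\gamma$. By Lemma~\ref{corner}, $\log(r_\e r_\e^*)$ is bounded and tends to $\log(4\pi/\gamma^2)$ in $L^2$. For a cutoff $\zeta\ge0$ supported in $I'$, it follows that
\[
c\int\zeta\log^2(r_\e/r_\e^*)\le\int\zeta\bigl(r_\e+r_\e^*-2\sqrt{r_\e r_\e^*}\bigr)\longrightarrow0 .
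\]
Hence $\log(Q^\alpha_\e/\bar Q)\to0$ in $L^2(I)$, and \eqref{alpha} proves (2).
\end{proof}

\section{The limit for the resonant coupling}\label{s4}

Throughout this section $m$ is even and $\lambda=\lambda_0(v)$. A datum is then just a velocity, and $\widehat D=D$. We write $\Delta_\tau f(t)=f(t+\tau)-f(t)$. We first show that the drift of $\log(\gamma Q)$ is quadratic in the increments of $v$.

\begin{lemma}\label{gain}
For each datum there is a locally Lipschitz function $G$ such that
\[
|G-\log(\gamma Q)|\le CD,\qquad G'(t)=\Gamma[v(t+\cdot)]\quad\text{a.e.},
\]
where the functional $\Gamma$ has the following properties.
\begin{enumerate}
\item $|\Gamma[v]|\le C\|v-v(0)\|_\kappa^2$.
\item $|\Gamma[v]-\Gamma[\tilde v]|\le C|v(0)-\tilde v(0)|+C\int e^{-\kappa|\tau|}|v-\tilde v|\,d\tau$.
\item For $|a|<c_0$ there is a quadratic form
\[
\Gamma_a[h]=\int_0^Lh\cdot M_0h\,d\tau+\iint h(\tau)\cdot M_1(\tau,\tau')h(\tau')\,d\tau\,d\tau',
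\]
with $|M_0(\tau)|\le C$ and $|M_1|\le Ce^{-\kappa(|\tau|+|\tau'|)}$, such that
\[
\Gamma[v]=\Gamma_a[v-v(0)]+o(1)\|v-v(0)\|_\kappa^2\quad\text{uniformly as }\sup|v-a|\to0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w(t)=4\pi W_t(\sigma_v,\lambda m\Psi)$. As in Lemma~\ref{corner}(2), $w=\gamma Qe^{O(D)}$. Put $r=\cE^*\sigma_v-\phi_v$ and $Z=\Psi/w-\phi_v$. By \eqref{flux},
\begin{equation}\label{wprime}
w'/w=4\pi\langle r,\sigma_v\rangle+4\pi\langle r,\lambda mZ\rangle .
\end{equation}
Define
\[
k_\tau(a,a',p)=4\pi\bigl(S_\tau(\sigma_a*\sigma_{a'})\bigr)(\tau p),\quad
k^0_\tau(a)=k_\tau(a,a,a),\quad n_\tau(a)=(\nabla_pk_\tau)(a,a,a).
\]
We have $k_\tau=O(\tau)$ and $\nabla_pk_\tau=O(\tau^2)$, together with all derivatives in the velocities. Write $v_0=v(t)$ and $v_1=v(t+\tau)$, and let $\bar v$ be the mean of $v$ on $[t,t+\tau]$. Since the $\sigma_a$ are even,
\[
4\pi\langle r,\sigma_v\rangle=\int_0^L\bigl(k_\tau(v_1,v_0,\bar v)-k_\tau^0(v_0)\bigr)d\tau .
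\]
Because $k_\tau$ is symmetric in $a,a'$, the function
\[
e_\tau=k_\tau(v_1,v_0,\bar v)-\tfrac12k^0_\tau(v_0)-\tfrac12k^0_\tau(v_1)-n_\tau(\bar v)\cdot\bigl(\bar v-\tfrac12(v_0+v_1)\bigr)
\]
and its first derivatives vanish when $v_0=v_1=\bar v$. Put $\beta_\tau(t)=\int_0^\tau(\frac12-\frac s\tau)v(t+s)\,ds$. The weight has mean zero, and $\beta_\tau'=\bar v-\frac12(v_0+v_1)$. Now set
\[
b(t)=\int_0^L\Bigl(\frac12\int_0^\tau k^0_\tau(v(t+s))\,ds+n_\tau(\bar v)\cdot\beta_\tau\Bigr)d\tau-\frac12,\qquad G=\log w-b .
\]
By Lemma~\ref{corner}(1), $b=0$ for constant $v$, so $b=O(D)$. Differentiating and using \eqref{wprime}, we find
\begin{equation}\label{Gamma}
G'=\int_0^L\bigl(e_\tau-\tau^{-1}\beta_\tau\cdot\nabla n_\tau(\bar v)(v_1-v_0)\bigr)d\tau+4\pi\langle r,\lambda mZ\rangle .
\end{equation}
The right-hand side at $t=0$ defines $\Gamma[v]$.

Let $\cZ[v]=\Psi(\cdot,0)/w(0)$. Then $\cZ[a]=\phi_a$ for constants, and Lemma~\ref{compare} gives
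\begin{equation}\label{Zlip}
\|\cZ[v]-\cZ[\tilde v]\|_{C(K)}\le C\int e^{-\kappa|\tau|}|v-\tilde v|\,d\tau .
\end{equation}
The same two statements hold for $\cE^*\sigma_v(\cdot,0)$, directly from its definition. In particular $r,Z=O(D)$, and (1) and (2) follow from \eqref{Gamma}.

For (3), Taylor's formula handles $r$ and the integral in \eqref{Gamma}. It remains to linearize $Z$. Let $h$ be supported in $[-R,R]$, let $\cT$ and $\cT'$ belong to the velocities $a'+h$ and $a'$, and let $\Psi=\phi_{a'}$ near $-\infty$. On $[-R,0]$,
\[
\Psi-\phi_{a'}=(I-\cT)^{-1}(\cT-\cT')\phi_{a'}=(I-\cT')^{-1}(\cT-\cT')\Psi .
\]
By \eqref{volt}, the first expression is $O_R(\|h\|_{L^1})$ in $C^1(K)$. In the second we may therefore replace $\Psi$ by $\phi_{a'}$, with a uniform error $O_R(\|h\|_{L^1}^2)$. Taylor's formula then yields
\[
\cZ[a'+h]=\phi_{a'}+Z_{a'}h+O_R(\|h\|_\infty\|h\|_{L^1}),
\]
where $Z_{a'}:L^1(-R,R)\to C(K)$ is linear and norm continuous in $a'$. Applying \eqref{Zlip} to small multiples of $h$ gives $\|Z_ah\|\le C\int e^{-\kappa|\tau|}|h|$, so $Z_a$ extends to this weighted $L^1$ space.

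For general $v$, take $a'=v(0)$ and $h=v-v(0)$. Cutting off $h$ outside $[-R,R]$ changes $\cZ[v]$ and $Z_ah$ by at most $Ce^{-\kappa R/2}\|h\|_\kappa$. Choosing first $R$ large and then $\sup|v-a|$ small, we obtain $Z=Z_ah+o(1)\|h\|_\kappa$. Finally, a bounded bilinear form on the weighted $L^1$ space has a kernel with the bound stated for $M_1$.
\end{proof}

Let $\cG[v]=\int_\R\Gamma[v(t+\cdot)]\,dt$ be the total change of $G$. If $\Psi=\phi_{a_-}$ near $-\infty$ and $\Psi^*=\phi_{a_+}$ near $+\infty$, the construction gives
\[
e^{\cG[v]}=4\pi W_t(\lambda m\Psi^*,\lambda m\Psi).
\]
The reflection $(\xi,t)\mapsto(-\xi,-t)$ exchanges retarded and advanced solutions. Together with Lemma~\ref{corner}(1), this shows that
\begin{equation}\label{Gstep}
\cG[v(-\cdot)]=\cG[v],\qquad \cG[a_-1_{t\le0}+a_+1_{t>0}]=-\log\frac{\sinh\chi}{\chi},\quad\chi=\chi(a_+,a_-).
\end{equation}
With $\mathsf M_a=\gamma_a^2I+\gamma_a^4\,a\otimes a$, we have
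\begin{equation}\label{chi}
\log\frac{\sinh\chi(a+e,a)}{\chi(a+e,a)}=\frac16\,e\cdot\mathsf M_ae+O(|e|^3).
\end{equation}
For bounded $f$ that is constant near $\pm\infty$, Lemma~\ref{gain}(3) gives
\[
\mathfrak q_a[f]:=\int_\R\Gamma_a[f(t+\cdot)-f(t)]\,dt=\lim_{\mu\to0}\mu^{-2}\cG[a+\mu f].
\]
We do not claim that $\mathfrak q_a$ has a sign. The next two lemmas show that it becomes negative definite after averaging over scales.

\begin{lemma}\label{second}
For $|a|<c_0$ there is a bounded, exponentially decaying, symmetric matrix function $B_a$ on $(0,\infty)$ such that
\begin{equation}\label{qB}
\mathfrak q_a[f]=-\int_0^\infty\!\!\int_\R\Delta_\tau f\cdot B_a(\tau)\Delta_\tau f\,dt\,d\tau
\end{equation}
for bounded $f$ of compact support. Moreover, for some $c_a>0$ and all $s>0$,
\begin{equation}\label{Bprop}
\int_0^\infty\tau B_a(\tau)\,d\tau=\frac16\mathsf M_a,\qquad
\int_0^\infty(1-e^{-s\tau})B_a(\tau)\,d\tau\ge c_a\min(s,1)\,I .
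\end{equation}
\end{lemma}

\begin{proof}
\step{Step 1. The kernel and its first moment.}
Split each matrix $M_1(\tau,\tau')$ into its symmetric and antisymmetric parts. For symmetric $S$,
\[
2h\cdot Sh'=h\cdot Sh+h'\cdot Sh'-(h-h')\cdot S(h-h').
\]
Since $\Delta_\tau f-\Delta_{\tau'}f$ is a translate of $\Delta_{\tau-\tau'}f$, the symmetric part and $M_0$ contribute an expression of the form \eqref{qB}. This defines $B_a$. For compactly supported $f$, the antisymmetric contribution changes sign under $f\mapsto f(-\cdot)$, so it vanishes by \eqref{Gstep}. It also vanishes whenever $f$ has a fixed direction. Thus \eqref{qB} applies to $f=e1_{t>0}$, and \eqref{Gstep} and \eqref{chi} give the identity in \eqref{Bprop}.

\step{Step 2. A second formula for $\mathfrak q_a$.}
Fix $e\ne0$. Write $\phi=\phi_a$, $V=\lambda_0(a)m$ and $\partial=e\cdot\nabla$, and let dots denote derivatives with respect to $a$ in the direction $e$. Put
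\[
H=-\Delta+(a\cdot\nabla)^2-V,\qquad \mathsf A_s=s^2-2s\,a\cdot\nabla+H .
\]
Since $H\phi=0$ and $\phi>0$, the quadratic form $\mathfrak h$ of $H$ is nonnegative on $\dot H^1(\R^3)$. By the Lax--Milgram theorem, $\mathsf A_s:H^1\to H^{-1}$ is invertible for $s>0$. Let $R(t)n$ solve $u_{tt}-2a\cdot\nabla u_t+Hu=0$ with data $(0,n)$. Conservation of $\|u_t\|_2^2+\mathfrak h(u)$ shows that it grows at most linearly in $H^1$. Its Laplace transform is therefore $\mathsf A_s^{-1}n$.

Take $X\in C_c^\infty(\R)$ and the trajectory $at+\mu X(t)e$. In the coordinates $x-at$ the potential is $V+U$, where
\[
U=\lambda_0(a+\mu X'e)\,m(\cdot-\mu Xe)-V
\]
has compact support in $K\times\R$ for small $\mu$. Apply \eqref{flux}, with constant velocity $a$, to $V\phi$ and $(V+U)\Psi$. This gives
\[
e^{\cG[a+\mu X'e]}=1+4\pi\int\langle\phi,U\Psi\rangle\,dt .
\]
Set
\[
n_1=\dot\lambda_0m\phi,\quad n_2=(\partial V)\phi,\quad c_1=\tfrac12\ddot\lambda_0\int m\phi^2,\quad c_2=\tfrac12\int\phi^2\partial^2V .
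\]
By Duhamel's formula, $\Psi=\phi+\mu\int_0^\infty R(\tau)(X'n_1-Xn_2)(t-\tau)\,d\tau+O(\mu^2)$ on bounded sets. Let $\rho(\tau)=\int X(t+\tau)X(t)\,dt$ and $R_{ij}(\tau)=1_{\tau>0}\langle n_i,R(\tau)n_j\rangle$. The terms of order $\mu^2$ give $\mathfrak q_a[X'e]=4\pi T_1(\rho)$, where $T_1$ is the distribution
\[
T_1=-c_1\delta''+c_2\delta-R_{11}''+R_{12}'-R_{21}'+R_{22}.
\]
On the other hand, \eqref{qB} gives $\mathfrak q_a[X'e]=T_2(\rho)$, with
\[
T_2=2\Bigl(\int B\Bigr)\delta''-2B'',\qquad B=1_{\tau>0}\,e\cdot B_ae .
\]
By polarization, the functions $\rho$ span a dense set of even test functions. Hence $4\pi T_1-T_2$ is odd. Being supported in $[0,\infty)$, it is supported at $0$, so its Laplace transform is an odd polynomial. The transforms of $T_2$ and $T_1$ are $2s^2\int(1-e^{-s\tau})B\,d\tau$ and $s^2\Theta(s)$, where
\[
\Theta(s)=-c_1+c_2s^{-2}-\bigl\langle n_1+n_2/s,\ \mathsf A_s^{-1}(n_1-n_2/s)\bigr\rangle .
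\]

\step{Step 3. Positivity of $\Theta$.}
Differentiate $H\phi=0$ in space and in the velocity. This gives
\[
H\partial\phi=n_2,\qquad k:=H\dot\phi=n_1-2a\cdot\nabla\partial\phi .
\]
Differentiating twice in the velocity and pairing with $\phi$ gives $c_1+\|\partial\phi\|_2^2=-\mathfrak h(\dot\phi)$. Also $\langle n_2,\partial\phi\rangle=-c_2$. The decay stated in Section~\ref{s2} justifies the integrations by parts.

Let $u=\mathsf A_s^{-1}(k+s\partial\phi)$. If $\mathsf A_s^{\top}$ is the transpose, then
\[
\mathsf A_s^{-1}(n_1-n_2/s)=u-\partial\phi/s,\qquad n_1+n_2/s=k-s\partial\phi+\mathsf A_s^{\top}\partial\phi/s .
\]
The functions $k,n_1$ are even and $\partial\phi$ is odd. Substitution therefore gives
\[
\Theta(s)=\mathfrak h(\dot\phi)-\langle k-s\partial\phi,u\rangle.
\]
Testing the equation for $u$ against $u$ gives
\begin{equation}\label{energy}
s^2\|u\|_2^2+\mathfrak h(u)=\mathfrak h(\dot\phi,u)+s\langle\partial\phi,u\rangle .
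\end{equation}
Combining the last two identities, we obtain
\[
\Theta(s)=s^2\|u\|_2^2+\mathfrak h(u-\dot\phi).
\]
This is positive, because $k+s\partial\phi$ has a nonzero odd part and so $u\ne0$. By \eqref{energy} and the Cauchy--Schwarz inequality, $s^2\|u\|_2^2+\mathfrak h(u)\le\mathfrak h(\dot\phi)+\|\partial\phi\|_2^2$. Hence $\Theta$ is bounded. The odd polynomial of Step~2 is thus $O(s^2)$ on all of $(0,\infty)$, and it vanishes. We have proved
\[
\int_0^\infty(1-e^{-s\tau})\,e\cdot B_a(\tau)e\,d\tau=2\pi\Theta(s)>0 .
\]
As $s\to\infty$, the equation for $u$ shows that $su\rightharpoonup\partial\phi$ in $L^2$, so $\liminf\Theta\ge\|\partial\phi\|_2^2>0$. Step~1 controls the limit $s\to0$. Thus $\min(s,1)^{-1}\int(1-e^{-s\tau})B_a\,d\tau$ extends to a continuous, positive definite matrix function on $[0,\infty]$.
\end{proof}

For bounded $f$ of compact support, put
\[
\cB_{a,f}(\e)=-\mathfrak q_a[f(\e\,\cdot)],\qquad N_f(\e)=\frac1\e\int_\R e^{-\kappa|\tau|}\|\Delta_{\e\tau}f\|_2^2\,d\tau .
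\]
These quadratic forms have the Fourier symbols $\e^{-1}\mathsf b(\e\omega)$ and $\e^{-1}\mathsf n(\e\omega)$, where
\[
\mathsf b(x)=2\int_0^\infty(1-\cos x\tau)B_a(\tau)\,d\tau,\qquad \mathsf n(x)=\frac{4x^2}{\kappa(\kappa^2+x^2)}\asymp\min(x^2,1).
\]
In particular $|\mathsf b|\le C\mathsf n$, and
\begin{equation}\label{Nprop}
\|\Delta_\e f\|_2^2\le C\e N_f(\e),\qquad N_f(r\e)\ge\tfrac12N_f(\e)\quad(1\le r\le2).
\end{equation}

\begin{lemma}\label{average}
For $|a|<c_0$ there is $\delta_a>0$ with the following property. For all sufficiently small $\nu>0$, the integrable weight $\varpi(r)=r(1+r^2)^{-1}(1+r)^{-\nu}$ satisfies
\[
\int_0^\infty\cB_{a,f}(r\e)\varpi(r)\,dr\ge2\delta_a\int_0^\infty N_f(r\e)\varpi(r)\,dr\quad\text{for all $f$ and }\e>0 .
\]
\end{lemma}

\begin{proof}
Let $\mathsf c=\mathsf b-2\delta_a\mathsf nI$. We must show that $\int_0^\infty\mathsf c(rx)(1+r)^{-\nu}(1+r^2)^{-1}dr\ge0$ for all $x>0$. We have
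\[
\int_0^\infty\frac{1-\cos(rx\tau)}{1+r^2}\,dr=\frac\pi2(1-e^{-x\tau}),\qquad\int_0^\infty\frac{\min(r^2x^2,1)}{1+r^2}\,dr\le2\min(x,1).
\]
By \eqref{Bprop}, the integral with $\nu=0$ is at least $c_a\min(x,1)I$ if $\delta_a$ is small.

For $x\ge1$, inserting $(1+r)^{-\nu}$ changes it by $o(1)$ as $\nu\to0$, uniformly in $x$. For $x<1$, insert instead the positive multiple $((1+1/x)/(1+r))^\nu$. This factor lies between $1$ and $(rx)^{-\nu}$, so the change is at most
\[
Cx\int_0^\infty\min(1,\rho^{-2})\,|\rho^{-\nu}-1|\,d\rho=o(1)\,x .\qedhere
\]
\end{proof}

We return to the original time scale. For a real $\zeta\in C_c^\infty(\R)$, put
\[
\cI_\e[v]=\int\zeta^2\,dG_\e=\frac1\e\int\zeta(t)^2\,\Gamma[v(t+\e\,\cdot)]\,dt .
\]

\begin{lemma}\label{local}
Let $\delta>0$. The following estimates hold as $\e\to0$.
\begin{enumerate}
\item For $|a|<c_0$ there is $\eta(a,\delta)>0$ such that, if $\sup|v-a|\le\eta$ and $f=\zeta(v-a)$, then
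$|\cI_\e[v]+\cB_{a,f}(\e)|\le\delta N_f(\e)+o(1)$.
\item Suppose that $a_\pm=v(t_0\pm)$ exist, and let $\chi=\chi(a_+,a_-)$. Let $I$ be a sufficiently small open interval around $t_0$ and $I_\pm=\{t\in I:\pm(t-t_0)>0\}$. If $\supp\zeta\subset I$ and $f_\pm=\zeta(v-a_\pm)1_{I_\pm}$, then
\begin{equation}\label{loc}
\Bigl|\cI_\e[v]+\zeta(t_0)^2\log\frac{\sinh\chi}\chi+\sum_\pm\cB_{a_\pm,f_\pm}(\e)\Bigr|\le\delta\sum_\pm N_{f_\pm}(\e)+o(1).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $h_t(\tau)=\zeta(t)\Delta_{\e\tau}v(t)$. For small $\eta$, Lemma~\ref{gain}(3) gives
\[
\Bigl|\cI_\e[v]-\frac1\e\int\Gamma_a[h_t]\,dt\Bigr|\le\frac\delta\e\int\|h_t\|_\kappa^2\,dt .
\]
In the norm $(\int\|\cdot\|_\kappa^2dt)^{1/2}$, the function $h_t(\tau)$ differs from $\Delta_{\e\tau}f(t)$ by $O(\e)$, and the latter has norm $o(1)$. Replacing one by the other in both integrals costs $\e^{-1}O(\e)o(1)=o(1)$.

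(2) Let $v_\pm=a_\pm+(v-a_\pm)1_{I_\pm}$, and choose $I$ so that (1) applies to $v_\pm$. Let $v_s$ be the step from $a_-$ to $a_+$ at $t_0$. At $t=t_0+\e r\in\supp\zeta$, consider
\[
\Gamma[v(t+\e\,\cdot)]-\Gamma[v_s(t+\e\,\cdot)]-\Gamma[v_+(t+\e\,\cdot)]-\Gamma[v_-(t+\e\,\cdot)].
\]
On $I_\pm$ we have $v=v_\pm$, while $v_s$ and $v_\mp$ are constant. By Lemma~\ref{gain}(2), this expression is $O(e^{-\kappa|r|}+e^{-c/\e})$. For fixed $r\neq0$ it tends to zero, by the same estimate and the existence of the one-sided limits. Dominated convergence gives
\[
\cI_\e[v]=\cI_\e[v_s]+\cI_\e[v_+]+\cI_\e[v_-]+o(1).
\]
By \eqref{Gstep}, $\cI_\e[v_s]\to-\zeta(t_0)^2\log(\sinh\chi/\chi)$. Now apply (1).
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $m$ be even, $\lambda_\e^0=\lambda_0(v)$ and $\alpha\in L^\infty(0,T)$, and let $y$ be a subsonic Lipschitz trajectory.
\begin{enumerate}
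\item If \eqref{QV} holds, then the point limit holds. If moreover $\|\Delta_hv\|_{L^2(I)}=O(h^s)$ on compact intervals $I\subset(0,T)$, with $\frac12<s\le1$, then
\[
\|q_\e-q\|_{L^2(0,T')}=O(\e^{2s-1})\qquad\text{for every }T'<T .
\]
\item There is $c_*>0$, depending only on $m$, with the following property. If $v$ has one-sided limits at every point of $(0,T)$, or if $\sup|v|\le c_*$, then the point limit holds if and only if \eqref{QV} holds.
\item We have $P_\e\to q\psi_v$ in $L^\infty(K\times(0,T'))$ for every emitter and every $T'<T$ if and only if $y\in C^1((0,T))$ and \eqref{QV} holds.
\end{enumerate}
\end{theorem}

\begin{proof}
\step{Step 1. Sufficiency.}
For compact $I\subset(0,T)$, Lemma~\ref{gain} gives
\begin{equation}\label{TV}
\int_I|dG_\e|\le\frac C\e\|D_\e\|_{L^2(I)}^2=C\int_\R e^{-\kappa|\tau|}\,\frac{\|\Delta_{\e\tau}v\|^2_{L^2(I)}}\e\,d\tau .
\end{equation}
Under \eqref{QV} we have $\|\Delta_hv\|^2_{L^2(I)}\le C_I|h|$ for all $h$, and the right-hand side tends to zero by dominated convergence. Normalize $\Psi_\e$ by $G_\e(T/2)=0$. Then $\log(\gamma Q_\e)=G_\e+O(D_\e)$ is locally uniformly bounded and tends to zero in $L^2_{\rm loc}$. Theorem~\ref{reduction}(1) gives the point limit.

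Under the stronger hypothesis, $\|D_\e\|_{L^2(I)}=O(\e^s)$ and $G_\e=O(\e^{2s-1})$ on $I$, so \eqref{red} gives the rate. If $v$ is continuous, then $D_\e\to0$ locally uniformly, and \eqref{red} gives the convergence in (3).

\step{Step 2. Necessity in (2).}
Assume the point limit. By Theorem~\ref{reduction}(2) and Lemma~\ref{gain}, $dG_\e\to0$ in $\mathcal D'(0,T)$. Hence $\cI_\e[v]\to0$ for $\zeta\in C_c^\infty(0,T)$.

Suppose that $v$ has one-sided limits $a_\pm$ at $t_0$. Use \eqref{loc} with $\delta=\min(\delta_{a_+},\delta_{a_-})$ and $\zeta=1$ near $t_0$, and let $N=N_{f_+}+N_{f_-}$. Since $\sinh\chi\ge\chi$,
\[
\sum_\pm\cB_{a_\pm,f_\pm}(\e)\le\delta N(\e)+\rho(\e),\qquad\rho(\e)\to0\ \text{ as }\e\to0 .
\]
The quadratic forms are $O(1/\e)$, so this holds for all $\e>0$ with a bounded $\rho\ge0$. Replace $\e$ by $r\e$ and integrate against $\varpi$. Lemma~\ref{average} yields
\[
\delta\int_0^\infty N(r\e)\varpi(r)\,dr\le\int_0^\infty\rho(r\e)\varpi(r)\,dr\longrightarrow0 .
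\]
By \eqref{Nprop}, $N(\e)\to0$. Then \eqref{loc} forces $\chi=0$, so $\zeta(v-a_+)=f_++f_-$. Using \eqref{Nprop} again, we obtain \eqref{QV} near $t_0$. A finite covering gives it on every compact interval.

For small speeds, take $c_0=1/2$ and $c_*=\min(1/4,\eta(0,\delta_0))$. The same argument applies, with Lemma~\ref{local}(1) in place of \eqref{loc}.

\step{Step 3. Necessity in (3).}
Uniform convergence implies the point limit. By (2), it suffices to show that $v$ has an essential limit at each $t_0\in(0,T)$. Choose a fixed emitter with $\varphi(t)=t$ whose front arrives before $t_0$. Then $P_\e$ is continuous, and $\gamma q$ is continuous and positive near $t_0$. Hence $t\mapsto\phi_{v(t)}|_K$ has an essential limit at $t_0$.

The function $\phi_a$ is analytic outside a ball slightly smaller than $K$, and it is asymptotic to $g_a/\gamma_a$. So $\phi_a|_K$ determines $a$ up to sign. Consequently, for some $a$, the distance from $v(t)$ to $\{a,-a\}$ tends essentially to zero as $t\to t_0$.

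Suppose that $v$ has no essential limit. Then $a\ne0$, and $a\cdot v$ takes both signs on sets of positive measure in every neighborhood of $t_0$. By the Lebesgue differentiation theorem and continuity of sliding averages, there are $t_n\to t_0$ and $\e_n\to0$ with $a\cdot(y(t_n+\e_n)-y(t_n))=0$. Along a subsequence,
\[
\bigl(y(t_n+\e_nt)-y(t_n)\bigr)/\e_n\longrightarrow\theta(t)a
\]
locally uniformly, where $\theta$ is Lipschitz and $\theta(0)=\theta(1)=0$. Passing to the limit in \eqref{inner} gives $\phi_a=\cE\sigma_a$ on $K\times\R$ for this trajectory. Therefore $U(x,t)=\phi_a(x-\theta(t)a)$ satisfies $\partial_t^2U=(a\cdot\nabla)^2U$ inside the moving ball.

By analyticity and decay, neither $a\cdot\nabla\phi_a$ nor $(a\cdot\nabla)^2\phi_a$ vanishes identically on $K$. Since $U$ is $C^2$ in $t$, the inverse function theorem gives $\theta\in C^2$, and
\[
\theta''\,a\cdot\nabla\phi_a=(\theta'^2-1)(a\cdot\nabla)^2\phi_a\quad\text{on }K .
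\]
The left-hand side is odd in $\xi$ and the right-hand side is even. Hence $\theta'^2\equiv1$, which contradicts Rolle's theorem on $[0,1]$.
\end{proof}

\begin{remark}
Condition \eqref{QV} holds if $y\in H^{3/2}$, if $y\in C^{1,s}$ with $s>1/2$, or if $v$ is continuous and of bounded variation. For $y\in H^2$ the rate in Theorem~\ref{main} is $O(\e)$. On the other hand, let $2\pi/\omega<T$, let $e$ be a unit vector, and put
\[
v(t)=\frac18\sum_{j\ge0}2^{-j/2}\cos(2^j\omega t)\,e .
\]
Then $y\in C^{1,1/2}$. Parseval's identity over one period shows that \eqref{QV} fails along $h=2^{-j}\pi/\omega$. For this trajectory the point limit fails for every even profile $m$ and every $\alpha$.
\end{remark}

The next theorem describes the limit at the critical regularity.

\begin{theorem}\label{critical}
Let $m$ be even and $\lambda_\e^0=\lambda_0(v)$. Suppose that $v$ has one-sided limits everywhere and that, vaguely on $(0,T)$ as $h\downarrow0$,
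\[
\frac1h\,\Delta_hv\otimes\Delta_hv\,dt\longrightarrow[v]=[v]^c+\sum_t\bigl(v(t+)-v(t-)\bigr)^{\otimes2}\delta_t,
\]
where the matrix measure $[v]^c$ has no atoms. Put $\chi_t=\chi(v(t+),v(t-))$. Then, for every emitter, $u_\e\to\uin+E*(q^G\delta_y)$ in $\mathcal D'$, where $q^G$ is given by \eqref{qG} and
\[
-dG=\mathfrak d:=\frac16\tr\bigl(\mathsf M_v\,[v]^c\bigr)+\sum_t\log\frac{\sinh\chi_t}{\chi_t}\,\delta_t .
\]
\end{theorem}

\begin{proof}
By \eqref{TV}, the measures $dG_\e$ are locally bounded. Let $-\mathfrak d'$ be a vague limit along a sequence. Fix $t_0$ and $\delta$, and use the notation of Lemma~\ref{local}(2). The interval $(t_0-h,t_0)$ accounts for the whole atom of $[v]$ at $t_0$. Hence
\[
\frac1h\int\Delta_hf_\pm\otimes\Delta_hf_\pm\,dt\longrightarrow\int_{I_\pm}\zeta^2\,d[v].
\]
Dominated convergence and \eqref{Bprop} give
\[
\cB_{a_\pm,f_\pm}(\e)\to\frac16\int_{I_\pm}\zeta^2\tr(\mathsf M_{a_\pm}d[v]),\qquad
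\limsup_{\e\to0}N_{f_\pm}(\e)\le C\int\zeta^2\,d\tr[v].
\]
Shrink $I$ so that $|v-a_\pm|\le\delta$ on $I_\pm$. By \eqref{chi}, the measures $\mathfrak d$ and $\frac16\tr(\mathsf M_{a_\pm}[v])$ then differ by at most $C\delta\tr[v]$ on $I_\pm$. Since $\zeta$ is arbitrary, \eqref{loc} implies $|\mathfrak d'-\mathfrak d|\le C\delta\tr[v]$ on $I$. Such intervals cover $(0,T)$, and $\delta$ is arbitrary. Thus $\mathfrak d'=\mathfrak d$.

Normalize $G_\e$ and $G$ to have mean zero on a fixed compact subinterval. Then $G_\e$ is locally uniformly bounded and tends to $G$ in $L^1_{\rm loc}$, by compactness in $BV$. Theorem~\ref{reduction}(1) completes the proof.
\end{proof}

\begin{remark}
Every velocity of bounded variation satisfies these hypotheses with $[v]^c=0$. Indeed, after removing the finitely many jumps larger than $\eta$, the remainder $r$ satisfies $\limsup h^{-1}\|\Delta_hr\|^2_{L^2(I)}\le\eta\operatorname{Var}v$. In particular, on a polygonal path \eqref{law} holds between the corners, and each corner multiplies $\gamma q$ by $\chi_t/\sinh\chi_t<1$.
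\end{remark}

\section{A corrected coupling for Lipschitz trajectories}\label{s5}

By Theorem~\ref{reduction}, the only obstruction to the point limit is the drift of $\log(\gamma Q_\e)$. We now cancel this drift by adjusting the coupling on time intervals of length comparable to $\e$. The profile $m$ is no longer assumed to be even.

\begin{theorem}\label{all}
For every subsonic Lipschitz trajectory $y$ and every profile $m$, there are couplings $\lambda_\e^0$, lying between two positive constants and tending to $\lambda_0(v)$ in $L^1(0,T)$, for which the point limit holds for every $\alpha\in L^\infty(0,T)$. They depend neither on $\alpha$ nor on the emitter.
\end{theorem}

\begin{proof}
We use the time variable $t/\e$ and couplings $\lambda=\lambda_0(v)e^{\mu}$. By \eqref{volt} and \eqref{LW}, there is $\mu_*$ such that $\cT1\ge2$ if $\mu\equiv\mu_*$ and $\cT1\le1/2$ if $\mu\equiv-\mu_*$. We require $|\mu|\le\mu_*$, which fixes $\Lambda$.

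Let $R$ be a large integer multiple of $L$. We take $\mu$ equal to a constant $\mu_j$ on each block $[jR,(j+1)R)$ contained in $[0,T/\e]$, and zero elsewhere. The constants $C,c$ below do not depend on $R$ or $\e$. Let $\Psi=\phi_0$ for $t\le0$, let $\bar v(t)$ be the mean of $v$ on $[t-L,t]$, and put
\[
\cA(t)=\log\bigl(\Psi(0,t)/\phi_{\bar v(t)}(0)\bigr).
\]
Then $\cA(0)=0$, and $\cA=\log(\gamma Q)+O(\widehat D)$ by \eqref{frozen}. Apply Lemma~\ref{compare} with the constant velocity $v(r)$, and average over $r\in[t-L,t]$. This gives
\begin{equation}\label{incr}
|\cA(t)-\cA(t')|\le C\int_{t-L}^tD+C\int_{-\infty}^te^{-\kappa(t-s)}|\mu(s)|\,ds,\qquad t-L\le t'\le t .
\end{equation}

\step{Step 1. Choice of $\mu_j$.}
Suppose that $\cA(jR)=0$. By \eqref{growth}, $\Psi\asymp1$ on $K_{jR+L}$ for every choice of $\mu_j$. If $\mu_j=\mu_*$, then $\Psi(\xi,t)\ge2\inf_{K_t}\Psi$ for $jR+L\le t\le(j+1)R$. Thus $\Psi\ge c\,2^{R/L}$ at the end of the block. If $\mu_j=-\mu_*$, then likewise $\Psi\le C2^{-R/L}$ there. The value of $\cA((j+1)R)$ is continuous in $\mu_j$ and does not depend on later blocks. For large $R$ we can therefore choose $\mu_j$ with $\cA((j+1)R)=0$, and proceed by induction.

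\step{Step 2. Size of the correction.}
Let $\Psi^0$ and $\cA^0$ correspond to replacing $\mu_j$ by $0$. If $\mu_j\ge0$, positivity and induction on $i$ give $\Psi\ge e^{i\mu_j}\Psi^0$ for $jR+iL\le t\le(j+1)R$. For $\mu_j\le0$ the inequality is reversed. Summing \eqref{incr} for $\cA^0$ over the block, we obtain
\[
\frac RL|\mu_j|\le|\cA^0((j+1)R)|\le C\int_{jR}^{(j+1)R}D+C\sum_{i<j}e^{-\kappa R(j-1-i)}|\mu_i| .
\]
Sum over $j$, and fix $R$ so large that the last term can be absorbed. Then $\int|\mu|\le C\int_0^{T/\e}D$. In the original time variable, $\lambda_\e^0(t)=\lambda_0(v(t))e^{\mu(t/\e)}$ satisfies
\[
\|\lambda_\e^0-\lambda_0(v)\|_{L^1(0,T)}\le C\|D_\e\|_{L^1(0,T)}\longrightarrow0 .
\]

\step{Step 3. Convergence.}
Since $\cA$ vanishes at the endpoints of the blocks, \eqref{incr} gives $|\cA|\le CR$ on $[0,T/\e]$ and, for small $\e$,
\[
\e\int_0^{T/\e}|\cA|\le CR\,\|D_\e\|_{L^1(0,T+1)}\longrightarrow0 .
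\]
Hence $\log(\gamma Q_\e)$ is uniformly bounded and tends to zero in $L^1(0,T)$. Theorem~\ref{reduction}(1) gives the point limit.
\end{proof}

\section{Conclusion}\label{s6}

For an even profile with the resonant coupling, the moving point-scatterer law holds whenever the velocity has zero quadratic variation. When this variation exists in the sense of Theorem~\ref{critical}, it adds the explicit measure $\mathfrak d$ to the damping $4\pi\alpha\gamma^{-2}dt$. A reconstruction based on \eqref{law} would attribute this term to the scattering parameter. With a corrected coupling, the law holds for all subsonic Lipschitz trajectories and all profiles.

One case of the converse remains open. We have not shown that convergence in distributions alone implies \eqref{QV} when the velocity both lacks one-sided limits and exceeds $c_*$. For such velocities, Theorem~\ref{main}(3) settles only the question of uniform convergence.

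\end{document}
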